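# Exact Entanglement Entropy of All Finitely Excited States of the Quantum Lifshitz Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the entanglement of every state of the non-compact quantum Lifshitz model with finitely many quanta in finitely many modes. Starting from the lattice, we prove that the excess over the ground state has a continuum limit, both for the von Neumann entropy and for the Rényi entropy of any real order $n>0$. The limit is a Gaussian average over the spectrum of a finite matrix, and the geometry enters only through the entanglement propagator amplitudes. No replica continuation is used. For one quantum the result is a one-dimensional integral, which proves a conjecture of Parker, Vasseur and Moore once its normalization is corrected. For many quanta, a mode with occupation $K$ contributes $\frac12\ln K$, and for a single mode we find the additive constant in closed form.

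## 1. Introduction

Ground states of local Hamiltonians typically obey an area law for entanglement [1], with subleading terms that identify the underlying field theory [2]. Low-lying excitations add a finite amount of entropy, which can also be universal. This is well documented in 1+1d conformal field theory [3,4] and for massive quasiparticles [5]. Such calculations usually give $\operatorname{Tr}\rho_A^n$ at integer $n$ as a sum over Wick contractions. To reach the von Neumann entropy one must then find a continuation in $n$ and trust that it commutes with the removal of the cutoff.

The quantum Lifshitz model (QLM) [6] is a natural place to address these problems above one dimension. It describes the Rokhsar–Kivelson point of the quantum dimer model [7], and its ground state entanglement reduces to free energies of a 2d boson [8]. Local quenches in the model were studied in [9].

We first recall what is known about its excited eigenstates. Parker, Vasseur and Moore [10] introduced three geometrical "entanglement propagator amplitudes" (EPAs) with $\alpha+\beta+\gamma=1$. For one quantum and integer $n\ge2$ they obtained

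$$
\frac{\operatorname{Tr}\rho_A^n}{\operatorname{Tr}\rho_A^n(\mathrm{GS})}=\sum_{\text{pairings of }\mathbb Z_{2n}}\ \prod_{\{c,d\}}\Big(\frac\gamma n+w_{cd}\Big),\tag{1}
$$

where $w_{cd}$ alternates between $\alpha$ and $\beta$ on neighbouring pairs and vanishes otherwise. For $\alpha=\beta$ they conjectured a formula for all $n$ and derived a series for the von Neumann entropy from it. They left the von Neumann entropy open for $\alpha\ne\beta$ and for states with several quanta.

Angel-Ramelli [11] later treated general eigenstates, assuming that the excited modes do not overlap the classical field fixed by the data on the cut. The result has the form $S=c_1S(\mathrm{GS})+c_2$ with state-dependent constants. For one quantum it differs from (1).

This paper computes the von Neumann entropy and all Rényi entropies of an arbitrary finitely excited state, with no condition on the EPAs. The result, Equations (9) and (10), is proved as a limit of the lattice model. It shows that (1) is correct and that $c_1=1$ for every such state.

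Section 2 defines the model and the states, and Section 3 states the result. Section 4 proves it. Section 5 evaluates it for one quantum and settles the conjecture of [10]. Section 6 treats many quanta, ending with the closed formula (33). Technical estimates are collected in three appendices.

## 2. The Quantum Lifshitz Model

Let $M\subset\mathbb R^2$ be a bounded connected Lipschitz domain, divided by a cut $\partial$ into non-empty Lipschitz open sets $A$ and $B$. The Hamiltonian is

$$
H=\frac12\int_M d^2x\,\big[\Pi^2+\kappa^2(\Delta\varphi)^2\big],\tag{2}
$$

with Dirichlet conditions on the boundary of $M$. As in the lattice treatment of [10], the field is non-compact.

We regularize on $M\cap\varepsilon\mathbb Z^2$ with the nearest-neighbour Laplacian. The sites in $A$ form one subsystem and the remaining sites form the other. We extend lattice functions by zero, split each plaquette along a diagonal, and interpolate linearly on the triangles. Then

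$$
(u,v):=\sum_{\langle pq\rangle}(u_p-u_q)(v_p-v_q)=\int\nabla u\cdot\nabla v .\tag{3}
$$

Lattice and continuum functions therefore share one inner product, and convergence of functions will always refer to it.

After a rescaling of $\varphi$, which does not affect entanglement, the ground state is $\Psi_0\propto e^{-(\varphi,\varphi)/4}$. In this state the variables $X(u)=(u,\varphi)$ are Gaussian with covariance $\langle X(u)X(v)\rangle=(u,v)$. We study the normalized states

$$
\Psi\propto F\big(X(u_1^\varepsilon),\dots,X(u_m^\varepsilon)\big)\,\Psi_0,\qquad u_i^\varepsilon\to u_i\in H_0^1(M).\tag{4}
$$

Here $F$ is a fixed complex polynomial, scaled so that the norm of the right side tends to one.

Define the orthonormal Hermite polynomials by $e^{sx-s^2/2}=\sum_k s^kh_k(x)/\sqrt{k!}$. The eigenstate with $K_i$ quanta in the mode $-\Delta L_i=\lambda_iL_i$ has $u_i=L_i/\sqrt{\lambda_i}$ and $F=\prod_ih_{K_i}(X_i)$. The convergence of the lattice modes is recalled in Appendix A. The class (4) thus contains all finitely excited eigenstates and their finite superpositions.

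## 3. Entanglement Entropy in Excited States

This section writes the EPAs as Gram matrices and uses them to state the main result.

### 3.1 The Amplitudes as Projections

There is an orthogonal decomposition

$$
H_0^1(M)=H_0^1(A)\oplus H_0^1(B)\oplus\mathcal H_\partial,\tag{5}
$$

where $\mathcal H_\partial$ consists of the functions harmonic in both $A$ and $B$. This is the Markov property of the free field [12]. With $P_A,P_B,P_\partial$ the three projections, define the $m\times m$ matrices

$$
\alpha_{ik}=(u_i,P_Au_k),\qquad\beta_{ik}=(u_i,P_Bu_k),\qquad\gamma_{ik}=(u_i,P_\partial u_k).\tag{6}
$$

We have $P_Au=G^A(-\Delta u)$, where $G^A$ is the Dirichlet Green's function of $-\Delta$ on $A$. For eigenmodes this gives $\alpha_{ik}=\sqrt{\lambda_i\lambda_k}\iint L_iG^AL_k$, so (6) are the EPAs of [10], and $\alpha+\beta+\gamma=1$.

For eigenmodes, $\alpha$ and $\beta$ are positive definite. Indeed, $P_A\sum c_iu_i=0$ means that $\sum c_i\sqrt{\lambda_i}L_i$ vanishes on $A$. It then vanishes on $M$ by analyticity, so $c=0$.

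The projections make the EPAs easy to evaluate. Take an $L_x\times L_y$ rectangle cut at $x=\ell$, and the mode $\sin px\,\sin qy$ with $\lambda=p^2+q^2$. Then $P_\partial u$ agrees with $u$ on the cut and is proportional to $\sinh qx\,\sin qy$ in $A$, with the mirror form in $B$. Its energy is $\gamma$. The difference between the energies of $u$ and $P_\partial u$ in $A$ is $\alpha$. Hence

$$
\begin{aligned}
\gamma&=\frac{2q\sin^2p\ell}{\lambda L_x}\big[\coth q\ell+\coth q(L_x-\ell)\big],\\
\alpha&=\frac\ell{L_x}-\frac{\sin2p\ell}{2pL_x}+\frac{p\sin2p\ell-2q\sin^2p\ell\,\coth q\ell}{\lambda L_x}.
\end{aligned}\tag{7}
$$

These amplitudes were approximated in [10] and computed by a spectral method in [11]. Note that $\gamma>0$ unless the cut lies on a nodal line.

### 3.2 The Entanglement Matrix

For $x,y,z\in\mathbb R^m$, expand in products of Hermite polynomials with multi-indices $k,l$:

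$$
F\big(\sqrt\alpha\,x+\sqrt\beta\,y+\sqrt\gamma\,z\big)=\sum_{k,l}C_{kl}(z)\,h_k(x)h_l(y),\qquad W(z)=C(z)C(z)^\dagger .\tag{8}
$$

The matrix $W(z)$ is finite, positive semi-definite and polynomial in $z$. Let $\mathbb E$ denote the average over a standard Gaussian $z$.

**Main result.** *For every state (4) and every real $n>0$,*

$$
R(n):=\lim_{\varepsilon\to0}\frac{\operatorname{Tr}\rho_A^n}{\operatorname{Tr}\rho_A^n(\mathrm{GS})}=\mathbb E\operatorname{tr}W(z/\sqrt n)^n .\tag{9}
$$

*The von Neumann entropies satisfy*

$$
\Delta S:=\lim_{\varepsilon\to0}\big[S_A-S_A(\mathrm{GS})\big]=\mathbb E\Big[-\operatorname{tr}W\ln W+\tfrac12\big(|z|^2-m\big)\operatorname{tr}W\Big].\tag{10}
$$

The excess Rényi entropy is $\Delta S^{(n)}=(1-n)^{-1}\ln R(n)$, and the right side of (10) equals $-R'(1)$. For an eigenstate, Gaussian integration by parts turns the second term of (10) into $\frac12\sum\gamma_{ik}\langle X_iX_k-\delta_{ik}\rangle=\sum_iK_i\gamma_{ii}$.

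The formula has a simple interpretation. For Rokhsar–Kivelson ground states, the field on the cut acts as a classical label shared by both sides [13,14]. Here $z$ is the part of that label to which the excitation is sensitive. At fixed $z$, the two sides are in an entangled pure state with coefficient matrix $C(z)$. When $\gamma=0$ the label drops out, and for a single mode we recover the binomial formula of [5].

This picture is not a proof. On the lattice the two sides share no variable, and each entropy in (10) diverges as $\varepsilon\to0$.

## 4. Lattice Derivation

This section proves (9) and (10). We show that the part of an excitation attached to the cut is carried by very strongly squeezed oscillator pairs, and that these behave classically.

### 4.1 Paired and Unpaired Oscillators

Let $\mathcal V_A$ and $\mathcal V_B$ be the lattice functions supported on the two subsystems. A singular value decomposition gives orthonormal bases $e_j$ of $\mathcal V_A$ and $e_j'$ of $\mathcal V_B$ with $(e_j,e_k')=-r_j\delta_{jk}$. Here $0<r_j<1$ for $j\le J$, and $r_j=0$ otherwise. Writing $\varphi=\sum\varphi_je_j+\sum\varphi_j'e_j'$ changes coordinates on each side separately, and

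$$
(\varphi,\varphi)=\sum\varphi_j^2+\sum\varphi_j'^2-2\sum_{j\le J}r_j\varphi_j\varphi_j' .
$$

This is the modewise decomposition of a Gaussian state [15]. The oscillators with $j>J$ are unentangled. We denote the state of the $J$ pairs by $\Omega$.

Let $\mathcal N_A$ and $\mathcal N_B$ be the spans of the unpaired vectors on each side. Decompose $u_i^\varepsilon=u_{iA}+u_{iB}+w_i$ orthogonally, with $u_{iA}\in\mathcal N_A$ and $u_{iB}\in\mathcal N_B$. Define $q_i,q_i'\in\mathbb R^J$ by $q_{ij}=(w_i,e_j)$ and $q'_{ij}=(w_i,e'_j)$. Appendix A shows that

$$
u_{iA}\to P_Au_i,\qquad u_{iB}\to P_Bu_i,\qquad w_i\to P_\partial u_i,\qquad|q_i|,\,|q_i'|\to0 .\tag{11}
$$

If $\alpha^\varepsilon$ is the Gram matrix of the $u_{iA}$, then $X(u_{iA})=(\sqrt{\alpha^\varepsilon}\,x)_i$ for $m$ independent unpaired coordinates $x$ of $A$. The same holds for $B$. Expanding in Hermite polynomials and dropping unentangled factors gives

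$$
\Psi=\sum_{k,l}|k\rangle_A|l\rangle_B\otimes P^\varepsilon_{kl}\big(X(w_1),\dots,X(w_m)\big)\,\Omega .\tag{12}
$$

The matrix polynomial $P^\varepsilon$ has bounded size and degree. Its coefficients converge to those of the polynomial $P(v)$ obtained by putting $v$ in place of $\sqrt\gamma z$ in (8). Thus $C(z)=P(\sqrt\gamma z)$.

For the pairs, write $r_j=2t_j/(1+t_j^2)$ with $0<t_j<1$. Introduce ladder operators by

$$
\varphi_j=\sqrt{\frac{1+t_j^2}{1-t_j^2}}\,(a_j+a_j^\dagger),\qquad\varphi'_j=\sqrt{\frac{1+t_j^2}{1-t_j^2}}\,(b_j+b_j^\dagger).
$$

Mehler's formula gives $\Omega=\bigotimes_j\sqrt{1-t_j^2}\sum_kt_j^k|k,k\rangle$. Its reduced state is $\rho_0=\bigotimes_j(1-t_j^2)\,t_j^{2a_j^\dagger a_j}$, which has the same non-zero spectrum as $\rho_A(\mathrm{GS})$. Define

$$
\xi_j=\sqrt{1-t_j^2}\,a_j^\dagger,\quad\eta_j=\sqrt{1-t_j^2}\,b_j^\dagger,\quad d_j=\frac{a_j-t_jb_j^\dagger}{\sqrt{1-t_j^2}},\quad d_j'=\frac{b_j-t_ja_j^\dagger}{\sqrt{1-t_j^2}} .\tag{13}
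$$

The operators $d_j,d_j'$ are canonical and annihilate $\Omega$. Moreover $\xi_j=d_j^\dagger+t_jd_j'$ and $\eta_j=d_j'^\dagger+t_jd_j$.

We write $\xi(v)=\sum_jv_j\xi_j$, and similarly for the other operators, and we regard $t$ as a diagonal matrix. Substituting into $X(w_i)=\sum_j(q_{ij}\varphi_j+q'_{ij}\varphi'_j)$ gives

$$
X(w_i)=\zeta_i+d(f_i-tg_i)+d'(g_i-tf_i),\qquad\zeta_i=\xi(f_i)+\eta(g_i),\tag{14}
$$

where $f_i,g_i$ solve $f_i-tg_i=\sqrt{1+t^2}\,q_i$ and $g_i-tf_i=\sqrt{1+t^2}\,q_i'$.

Add and subtract these two equations, and use (11). Also apply (14) to $\Omega$, which shows that $(w_i,w_k)=f_i\cdot f_k+g_i\cdot g_k$. We find

$$
|f_i-g_i|\to0,\qquad|(1-t)f_i|\to0,\qquad f_i\cdot f_k\to\tfrac12\gamma_{ik}.\tag{15}
$$

The squared norm of $f_i$ on modes with $t_j\le1-\delta$ is at most $|(1-t)f_i|^2/\delta^2$, so all of its weight moves to $t=1$. For any bounded function $b$ on $(0,1)$ with a limit $b(1)$, it follows that

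$$
\sum_jb(t_j)f_{ij}f_{kj}\to\tfrac12b(1)\gamma_{ik}.\tag{16}
$$

The same holds with either or both $f$'s replaced by $g$'s.

Now move the annihilators in (14) to the right in (12). Their commutators with the $\zeta_k$ are numbers that tend to zero. Hence $P^\varepsilon(X(w))\Omega=\hat P^\varepsilon(\zeta)\Omega$ exactly, where again $\hat P^\varepsilon\to P$ with bounded degree.

Finally, identify vectors with operators by $|k\rangle|l\rangle\mapsto|k\rangle\langle l|$. Then $\Omega$ becomes $\rho_0^{1/2}$, and

$$
\Psi=\hat P^\varepsilon(\mathcal L)\big[\rho_0^{1/2}\big],\qquad\mathcal L_i[Y]=\xi(f_i)\,Y+Y\,\xi(g_i)^\dagger,\qquad\rho_A=\Psi\Psi^\dagger .\tag{17}
$$

### 4.2 Rényi Entropies

Let $\|Y\|_p=(\operatorname{Tr}|Y|^p)^{1/p}$, and let $\sigma=\rho_0^n/\operatorname{Tr}\rho_0^n$. By (15), the operators in (17) almost commute with each other and with powers of $\sigma$. Appendix B uses this to prove that, for all real $n,p>0$,

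$$
\lim_{\varepsilon\to0}\big\|\hat P^\varepsilon(\mathcal L)[\sigma^{1/p}]\big\|_p^p=\mathbb E\operatorname{tr}W(z/\sqrt n)^{p/2}.\tag{18}
$$

At $p=2n$ the quantity on the left is $\operatorname{Tr}\rho_A^n/\operatorname{Tr}\rho_0^n$. This proves (9).

### 4.3 The von Neumann Entropy

Pointwise convergence in $n$ does not imply convergence of the derivative at $n=1$. We control the derivative by differentiating an analytic family of operators, an idea from interpolation theory [16].

Let $\Psi(\tau)=\hat P^\varepsilon(\mathcal L)[\rho_0^\tau]$, and let $\Psi=\Psi(\frac12)=U|\Psi|$ be the polar decomposition. Define

$$
\Phi(\tau)=\operatorname{Tr}\big[\,|\Psi|^{2-2\tau}U^\dagger\Psi(\tau)\big].
$$

At fixed $\varepsilon$, $\Psi$ lies in every Schatten class by (B.1), and $\Phi$ is holomorphic for $0<\operatorname{Re}\tau<1$. We have

$$
\Phi(\tfrac12)=1,\qquad\Phi'(\tfrac12)=S_A+\operatorname{Tr}\Psi^\dagger\Psi'(\tfrac12).\tag{19}
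$$

Since $\|\Psi\|_2=1$, Hölder's inequality gives $|\Phi(\tau)|\le\|\Psi(\tau)\|_{1/\operatorname{Re}\tau}$. By (B.1), this is bounded on the disc $|\tau-\frac12|\le\frac14$ uniformly in $\varepsilon$. Cauchy's estimates then give, for real $\tau=\frac12+h$ with $|h|\le\frac18$,

$$
\|\Psi(\tau)\|_{1/\tau}\ \ge\ \operatorname{Re}\Phi(\tau)\ \ge\ 1+h\operatorname{Re}\Phi'(\tfrac12)-ch^2 ,
$$

with $c$ independent of $\varepsilon$.

By (18) with $n=1$, the left side tends to $(\mathbb E\operatorname{tr}W^{1/(2\tau)})^\tau$. This function equals $1$ at $\tau=\frac12$ and has derivative $-\mathbb E\operatorname{tr}W\ln W$ there. We take $\varepsilon\to0$ and then $h\to0$. Positive $h$ bounds the upper limit of $\operatorname{Re}\Phi'(\frac12)$, and negative $h$ bounds the lower limit. Therefore

$$
\operatorname{Re}\Phi'(\tfrac12)\to-\mathbb E\operatorname{tr}W\ln W.\tag{20}
$$

It remains to evaluate

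$$
\operatorname{Tr}\Psi^\dagger\Psi'(\tfrac12)=\langle\Omega|\operatorname{tr}\big[\hat P^\varepsilon(\zeta)^\dagger\hat P^\varepsilon(\zeta)\big]\ln\rho_0\,|\Omega\rangle .
$$

From $a_j^\dagger a_j\Omega=t_ja_j^\dagger b_j^\dagger\Omega$ and $\xi_j\eta_j\Omega=(d_j^\dagger d_j'^\dagger+t_j)\Omega$ we obtain the exact identity

$$
(\ln\rho_0)\,\Omega=-S_A(\mathrm{GS})\,\Omega-\sum_jb(t_j)\,d_j^\dagger d_j'^\dagger\,\Omega,\qquad b(t)=\frac{-2t\ln t}{1-t^2}.\tag{21}
$$

The function $b$ is bounded and $b(1)=1$. The first term contributes exactly $-S_A(\mathrm{GS})$, because $\Psi$ is normalized.

For the second term we use Wick's theorem and (16). A contraction of $\zeta_i$ or $\zeta_i^\dagger$ with $\zeta_k$ or $\zeta_k^\dagger$ tends to $\gamma_{ik}$. The operators $d_j^\dagger$ and $d_j'^\dagger$ must each contract with one such factor, and each gives one of $f_{ij}$, $g_{ij}$, $t_jf_{ij}$, $t_jg_{ij}$. After the sum over $j$, this pair of contractions tends to $\gamma_{ik}/2$. Hence

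$$
\operatorname{Tr}\Psi^\dagger\Psi'(\tfrac12)+S_A(\mathrm{GS})\ \to\ -\tfrac12\,\mathbb E\,\nabla_z^2\operatorname{tr}W=-\tfrac12\,\mathbb E\big[(|z|^2-m)\operatorname{tr}W\big].\tag{22}
$$

Equations (19), (20) and (22) prove (10).

## 5. One Quantum

We now evaluate the result for the states of (1). Here $F(X)=X$, so

$$
C(z)=\begin{pmatrix}\sqrt\gamma\,z&\sqrt\beta\\ \sqrt\alpha&0\end{pmatrix},\qquad\mu_\pm(z)=\frac{T\pm\sqrt{T^2-4\alpha\beta}}2,\qquad T=\alpha+\beta+\gamma z^2,\tag{23}
$$

where $\mu_\pm$ are the eigenvalues of $W$. For arbitrary EPAs,

$$
R(n)=\mathbb E\sum_\pm\mu_\pm(z/\sqrt n)^n,\qquad\Delta S=\gamma-\int\frac{dz}{\sqrt{2\pi}}\,e^{-z^2/2}\sum_\pm\mu_\pm(z)\ln\mu_\pm(z).\tag{24}
$$

For example, $R(2)=\alpha^2+\beta^2+\gamma(\alpha+\beta)+\frac34\gamma^2$, which agrees with (1). Section 6 recovers (1) for all integers.

By contrast, the one-quantum formula of [11, Eq. (46)] has the form $\alpha^{n-1}p_A+\beta^{n-1}p_B$ with $p_A+p_B=1$. At $\alpha=\beta$ and $n=2$ it gives $\frac12(1-\gamma)$, whereas the lattice limit is $\frac12+\frac14\gamma^2$. The assumption of vanishing overlap, if imposed for all data on the cut, amounts to $\gamma=0$.

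### 5.1 The Case $\alpha=\beta$

For $\alpha=\beta$ and $\gamma>0$, substitute $\sqrt\gamma z=2\sqrt\alpha\sinh(v/2)$ in (23). Then $\mu_\pm=\alpha e^{\pm v}$. With $y=n\alpha/\gamma$,

$$
\begin{aligned}
R(n)&=\alpha^n\sqrt{\frac{2y}\pi}\int_{-\infty}^\infty dv\,e^{-y(\cosh v-1)}\cosh nv\,\cosh\frac v2\\
&=\alpha^n\sqrt{\frac{2y}\pi}\,e^y\big[\mathsf K_{n+1/2}(y)+\mathsf K_{n-1/2}(y)\big],
\end{aligned}\tag{25}
$$

where $\mathsf K$ is the modified Bessel function. For $\nu>-1$ it has the representation [17]

$$
\sqrt{\frac{2y}\pi}\,e^y\,\mathsf K_{\nu+1/2}(y)=\frac1{\Gamma(\nu+1)}\int_0^\infty ds\,e^{-s}\Big(s+\frac{s^2}{2y}\Big)^\nu .
$$

Integrating the $\nu=n$ term by parts once and adding the $\nu=n-1$ term gives

$$
R(n)=\frac{2^{1-n}}{\Gamma(n)}\int_0^\infty ds\,s^{n-1}e^{-s}\Big(1+\gamma\,\frac{s-n}n\Big)^n.\tag{26}
$$

The last bracket has mean one under the gamma distribution for every $n$. Differentiating at $n=1$ therefore gives

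$$
\Delta S=\ln2-\int_0^\infty ds\,e^{-s}(1-\gamma+\gamma s)\ln(1-\gamma+\gamma s).
$$

Two integrations by parts express this through the exponential integral:

$$
\Delta S=\ln\frac2{1-\gamma}-\gamma-\gamma\,e^{(1-\gamma)/\gamma}\,E_1\Big(\frac{1-\gamma}\gamma\Big).\tag{27}
$$

At small $\gamma$,

$$
\Delta S\sim\ln2-\sum_{k\ge2}\frac{D_k(-\gamma)^k}{k(k-1)}=\ln2-\frac{\gamma^2}2+\frac{\gamma^3}3-\frac{3\gamma^4}4+\cdots,
$$

where $D_k=\int_0^\infty e^{-s}(s-1)^kds$ are the derangement numbers. This series is asymptotic and diverges for every $\gamma>0$. The convergent series given in [10] agrees with it at order $\gamma^2$ but not at order $\gamma^3$, and should be replaced by (27).

Equation (26) also settles the conjecture of [10]. Let $M_k$ be the $k$th central moment of the gamma distribution in (26). Integration by parts gives $M_{k+1}=k(M_k+nM_{k-1})$. Setting $M_k=n(k-1)p_k(n)$, we get $p_2=p_3=1$ and $p_{k+1}=(k-1)p_k+n(k-2)p_{k-1}$. If $p_k=\sum_rA_{k-r-2,r}\,n^r$, this recursion reads

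$$
A_{i,j}=(i+j)A_{i-1,j}+(i+j-1)A_{i-1,j-1},
$$

with $A_{0,0}=1$ and $A_{i,j}=0$ unless $0\le j\le i$. These are exactly the coefficients identified in [10]. For integer $n$, the binomial theorem gives

$$
R(n)=2^{1-n}\Big[1+\sum_{k=2}^n\binom nk(k-1)\frac{p_k(n)}{n^{k-1}}\gamma^k\Big].\tag{28}
$$

The formula printed in [10] has $2^{n-1}$ in place of $2^{1-n}$ and lacks the factor $n^{1-k}$. Both corrections are already required by (1) at $n=2$.

Finally, (26) bounds the general case. At fixed $\gamma$ the sum $\mu_++\mu_-=T$ is fixed, and the two eigenvalues are closest when $\alpha=\beta$. This choice therefore maximizes $\Delta S^{(n)}$. Jensen's inequality in (26), or in the integral above (27) for $n=1$, gives $\Delta S^{(n)}\le\ln2$ for all $n>0$ and all geometries. The inequality is strict when $\gamma>0$. For $n=2$, the same bound is known for photon addition and subtraction on Gaussian states [18].

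## 6. Many Quanta

This section treats an eigenstate with occupations $K=(K_1,\dots,K_m)$ and finds its entropy when the occupations are large. The limit $\varepsilon\to0$ is always taken first.

For $s\in\mathbb C^m$, let $e(s)$ be the vector with components $s^k/\sqrt{k!}$, so that $e(s)^Te(s')=e^{s\cdot s'}$. The generating function of the Hermite polynomials gives

$$
C(z)=\sqrt{K!}\,[s^K]\ e^{(\sqrt\gamma s)\cdot z-s\cdot\gamma s/2}\ e(\sqrt\alpha s)\,e(\sqrt\beta s)^T,\tag{29}
$$

where $[s^K]$ extracts a Taylor coefficient. For integer $n$ we insert $2n$ copies of (29) in (9) and average over $z$:

$$
\begin{aligned}
R(n)&=(K!)^n\,[s_1^K\cdots s_{2n}^K]\,e^{Q},\\
Q&=\sum_{j=1}^n\big(s_{2j-1}\cdot\alpha s_{2j}+s_{2j}\cdot\beta s_{2j+1}\big)+\frac1{2n}\sum_{j,l=1}^{2n}s_j\cdot\gamma s_l-\frac12\sum_{j=1}^{2n}s_j\cdot\gamma s_j ,
\end{aligned}\tag{30}
$$

with $s_{2n+1}=s_1$. For one quantum the terms in $s_j^2$ cannot contribute, and (30) is precisely (1). They do contribute for $K\ge2$, and they are missing from the $K$-quantum formula for the second Rényi entropy in the conclusions of [10].

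Appendix C derives two consequences. First, for any fixed geometry and set of modes,

$$
\Delta S=\frac12\sum_{i=1}^m\ln K_i+O(1),\tag{31}
$$

uniformly over all $K_i\ge1$. Logarithmic growth for a single mode was observed in [11], under the assumption made there.

Second, for a single mode the constant can be found exactly. Define $\chi\in[0,\pi/2)$ and $\omega(\theta)\ge0$ by

$$
\tan^2\chi=\frac\gamma{\alpha\beta},\qquad\sinh\omega(\theta)=\tan\chi\,|\sin\theta| .
$$

For every real $n>\frac12$, as $K\to\infty$,

$$
R(n)\sim\sqrt n\,(2\pi K\alpha\beta)^{(1-n)/2}\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{\sinh\omega(\theta)}{\sinh n\omega(\theta)} .\tag{32}
$$

The von Neumann entropy is

$$
\Delta S=\frac12\ln\big[2\pi K(1-\alpha)(1-\beta)\big]-\frac12+\chi\cot\chi+o(1).\tag{33}
$$

At $\gamma=0$ these expressions are understood as limits. Equation (33) then becomes $\frac12\ln(2\pi eK\alpha\beta)$, the entropy of a binomial distribution. The cut amplitude therefore changes the constant term but not the coefficient of $\ln K$.

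## 7. Conclusions

We have shown that the excess entanglement of any finitely excited state of the non-compact QLM is determined by the finite matrix $W(z)$ of (8). The excess is finite and independent of $\kappa$, and it depends on the geometry only through the EPAs. In particular, finitely many quanta never change the coefficient of the area law. Since (4) includes superpositions, the result also covers their time evolution. At $n=\frac12$ it gives the excess logarithmic negativity between $A$ and $B$.

Two problems lie outside the proof. The first is the compact field in geometries with winding sectors, such as a closed cut in the interior of $M$. No such sectors arise for the rectangle of (7), where the boundary condition fixes the lift of a vortex-free field on each side. The second is finite energy density, where the number of excited modes grows as $\varepsilon\to0$. Extending (18) to that regime would describe the crossover from the logarithms of (31) to the expected volume law.

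## Appendix A. Convergence of the Lattice Projections

This appendix proves (11). We use a standard criterion [19]. Let $V_\varepsilon$ and $V$ be closed subspaces of a Hilbert space, and suppose that:

1. every element of $V$ is a strong limit of elements of $V_\varepsilon$;
2. every weak limit point of a bounded sequence $v_\varepsilon\in V_\varepsilon$ lies in $V$.

Then the projections onto $V_\varepsilon$ converge strongly to the projection onto $V$.

Work in $H_0^1$ of a large box and take $V=H_0^1(A)$. Sample a smooth function with compact support in $A$ on the lattice. For small $\varepsilon$ its support has no neighbour in $B$, so it lies in $\mathcal V_A\cap\mathcal V_B^\perp=\mathcal N_A$. Its interpolants converge in the norm (3). Such functions are dense in $V$, so condition 1 holds for $\mathcal N_A$ and hence for $\mathcal V_A$.

A weak limit of elements of $\mathcal V_A$ vanishes almost everywhere outside $\overline A$. Since $A$ is Lipschitz, it lies in $H_0^1(A)$. Condition 2 thus holds for $\mathcal V_A$ and hence for $\mathcal N_A$.

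Both projections therefore converge to $P_A$, and likewise for $B$. This gives the first three limits in (11). The number $|q_i|$ is the norm of the projection of $w_i$ onto $\mathcal V_A$, so it tends to $\|P_AP_\partial u_i\|=0$. The same holds for $q_i'$.

We also recall why lattice eigenvectors satisfy (4). Fix a level and normalize its eigenvector by $(u^\varepsilon,u^\varepsilon)=1$. The eigenvalues $\lambda^\varepsilon$ are bounded by the min-max principle. Along a subsequence $\lambda^\varepsilon\to\lambda$, and $u^\varepsilon$ converges weakly and in $L^2$ to some $u\in H_0^1(M)$. Testing against smooth functions gives $-\Delta u=\lambda u$. Then $1=\lambda^\varepsilon\varepsilon^2\sum_p(u_p^\varepsilon)^2\to\lambda\int u^2=(u,u)$, so the convergence is strong. The subsequence only serves to fix signs and a basis within degenerate levels.

## Appendix B. The Classical Limit of the Schatten Norms

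This appendix proves (18). We use two standard facts [20]: Hölder's inequality holds for all Schatten exponents in $(0,\infty]$, and $\|\cdot\|_p^{\min(p,1)}$ is subadditive. We also use the Araki–Lieb–Thirring inequality [21]. For bounded positive operators it states that

$$
\operatorname{Tr}(YXY)^r\le\operatorname{Tr}Y^rX^rY^r\qquad(r\ge1),
$$

with the reverse inequality for $0<r\le1$.

### B.1 A Uniform Bound

Let each $U_r$ be a product of operators $\xi(v)$ and $\xi(v)^\dagger$. Suppose that $\operatorname{Re}\tau_r\ge\tau_0>0$ and $1/p=\sum_r\operatorname{Re}\tau_r$. We claim that

$$
\|U_0\,\sigma^{\tau_1}U_1\cdots\sigma^{\tau_k}U_k\|_p\le c\prod|v|.\tag{B.1}
$$

The product runs over all the vectors that appear. The constant depends only on $n$, $\tau_0$ and the number of factors, and not on $J$ or $t$.

By Hölder's inequality it suffices to treat $U\sigma^\tau V$. Choose an integer $N>1/\tau_0$ and write

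$$
U\sigma^\tau V=\big(U\sigma^{1/(2N)}\big)\,\sigma^{\tau-1/N}\,\big(\sigma^{1/(2N)}V\big).
$$

The middle factor has norm one at exponent $1/(\operatorname{Re}\tau-1/N)$. For the first factor,

$$
\|U\sigma^{1/(2N)}\|_{2N}^{2N}=\operatorname{Tr}\big(\sigma^{1/N}U^\dagger U\big)^N .
$$

This is a thermal correlation function, so Wick's theorem applies. Each non-zero contraction has the form

$$
\sum_jv_jv_j'\,\frac{(1-t_j^2)\,t_j^{2ns}}{1-t_j^{2n}},\qquad0\le s\le1,
$$

and is bounded by $\max(1,1/n)\,|v||v'|$. The last factor is handled by taking its adjoint. This proves (B.1).

### B.2 Reordering

For real $\tau>0$ we have

$$
[\xi(v),\sigma^\tau]=\xi\big((1-t^{2n\tau})v\big)\,\sigma^\tau,\qquad[\xi(v)^\dagger,\xi(v')]=\sum_j(1-t_j^2)v_jv_j' .
$$

Also $1-t^{2n\tau}\le\max(1,2n\tau)(1-t)$. By (15) and (B.1), each of the following operations changes a product built from the $f_i$ and $g_i$ by a term whose $p$-norm tends to zero:

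- replacing $g_i$ by $f_i$;
- exchanging two ladder operators;
- moving a ladder operator past a power of $\sigma$.

Define the commuting self-adjoint operators $Z_i=\xi(f_i)+\xi(f_i)^\dagger$. For fixed matrix polynomials $G_r$, we conclude that

$$
\big\|\hat P^\varepsilon(\mathcal L)[\sigma^{1/p}]-P(Z)\sigma^{1/p}\big\|_p\to0,\tag{B.2}
$$

$$
\Big\|\prod_{r=1}^k\big(G_r(Z)\,\sigma^{1/(kp)}\big)-(G_1\cdots G_k)(Z)\,\sigma^{1/p}\Big\|_p\to0.\tag{B.3}
$$

In the state $\sigma$ the $Z_i$ are centred and jointly Gaussian. By (16), their covariance is

$$
\sum_jf_{ij}f_{kj}\,(1-t_j^2)\,\frac{1+t_j^{2n}}{1-t_j^{2n}}\ \to\ \frac{\gamma_{ik}}n .\tag{B.4}
$$

### B.3 Convergence of the Norms

For a $\nu\times\nu$ matrix function $G$, put

$$
N_p(G)=\|G(Z)\sigma^{1/p}\|_p,\qquad[G]_p=\Big(\mathbb E\operatorname{tr}\big|G(\sqrt{\gamma/n}\,z)\big|^p\Big)^{1/p}.
$$

By (B.2), it remains to show that $N_p(G)\to[G]_p$ for every matrix polynomial $G$.

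Apply the Araki–Lieb–Thirring inequality with $Y=\sigma^{1/p}$, $X=|G(Z)|^2$ and $r=p/2$. Since $X$ is unbounded, we first truncate its spectrum and then use monotone convergence. By (B.4), $\operatorname{Tr}\sigma|G(Z)|^p\to[G]_p^p$. Hence

$$
\limsup N_p(G)\le[G]_p\quad(p\ge2),\qquad\liminf N_p(G)\ge[G]_p\quad(p\le2).\tag{B.5}
$$

*Upper bound for $p<2$.* Choose an integer $k$ with $kp\ge2$. The pointwise polar decomposition writes $G$ as a product of $k$ functions, namely $U|G|^{1/k}$ and $k-1$ copies of $|G|^{1/k}$. Each has $[\,\cdot\,]_{kp}=[G]_p^{1/k}$.

Polynomials are dense in $L^{2k}$ of a Gaussian measure, so we can approximate these factors in $L^{2k}$ by polynomials $G_r$. Given $\delta>0$, we can thus arrange that $E=G-G_1\cdots G_k$ has $[E]_2\le\delta$ and that $\prod_r[G_r]_{kp}\le[G]_p+\delta$. Hölder's inequality, (B.3) and (B.5) give

$$
\limsup N_p(G_1\cdots G_k)\le[G]_p+\delta,
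$$

$$
\limsup N_p(E)\le\nu^{1/p-1/2}\lim N_2(E)\le\nu^{1/p-1/2}\delta .
$$

Subadditivity and $\delta\to0$ give $\limsup N_p(G)\le[G]_p$.

*Lower bound for $p>2$.* Let $1/p+1/p'=1$. For any matrix polynomial $G'$, Hölder's inequality gives

$$
\big|\operatorname{Tr}\sigma\,G'(Z)^\dagger G(Z)\big|\le N_{p'}(G')\,N_p(G).
$$

By (B.4) and the upper bound just proved, $|\mathbb E\operatorname{tr}G'^\dagger G|\le[G']_{p'}\liminf N_p(G)$. Polynomials are dense in $L^{p'}$, so duality gives $\liminf N_p(G)\ge[G]_p$. This completes the proof of (18).

## Appendix C. Large Occupation Numbers

This appendix proves (31)–(33). Choose $z$ and an eigenvalue $\mu$ of $W(z)$ with probability $(2\pi)^{-m/2}e^{-|z|^2/2}\mu\,dz$, and set $Y=e^{-|z|^2/2}\mu$. Equations (9) and (10) become

$$
\langle Y^{n-1}\rangle=n^{-m/2}R(n),\qquad\langle\ln Y\rangle=-\Delta S-\frac m2 .\tag{C.1}
$$

Let $c_K=\prod_iK_i!\,e^{K_i}K_i^{-K_i}$. By Stirling's formula, its $i$th factor is asymptotic to $\sqrt{2\pi K_i}$.

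### C.1 Several Modes

Write (29) as a Cauchy integral over $|s_i|=\sqrt{K_i}$. The rank-one matrix in it has trace norm $\exp\frac12(|\sqrt\alpha s|^2+|\sqrt\beta s|^2)$. The modulus of the scalar factor, averaged over $z$ with variance two, is $\exp\frac12|\sqrt\gamma s|^2$. The triangle inequality gives

$$
R(\tfrac12)\le c_K^{1/2}.\tag{C.2}
$$

For integer $n$, let $v_j$ have components $\sqrt{K_i}\,e^{i\theta_{ji}}$. In (30) take $s_j=v_j$ for odd $j$ and $s_j=\bar v_j$ for even $j$. Then

$$
R(n)=c_K^n\int\prod_{j,i}\frac{d\theta_{ji}}{2\pi}\,e^{\Theta},\qquad\Theta=Q-n\sum_iK_i+i\sum_{j,i}(-1)^jK_i\theta_{ji}.\tag{C.3}
$$

By the Cauchy–Schwarz inequality, the $\gamma$ terms of $Q$ have real part at most $\frac12\sum_j|\sqrt\gamma v_j|^2$. For the other terms we use

$$
2\operatorname{Re}(v\cdot\alpha\bar v')=|\sqrt\alpha v|^2+|\sqrt\alpha v'|^2-|\sqrt\alpha(v-v')|^2,
$$

and the same identity for $\beta$. If $\delta>0$ is the smallest eigenvalue of $\alpha$ and $\beta$, then

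$$
\operatorname{Re}\Theta\le-\delta\sum_{j,i}K_i\big[1-\cos(\theta_{ji}-\theta_{j+1,i})\big].\tag{C.4}
$$

At $n=2$, each mode has three relative angles confined to a width of order $K_i^{-1/2}$. Hence $R(2)\le\text{const}\cdot\prod_iK_i^{-1/2}$. Jensen's inequality gives

$$
-\ln\langle Y\rangle\le-\langle\ln Y\rangle\le2\ln\langle Y^{-1/2}\rangle .
$$

Together with (C.1) and (C.2), this proves (31).

### C.2 One Mode at Integer $n$

Let $m=1$. By (C.4), the integral (C.3) concentrates near the circle $\theta_1=\dots=\theta_{2n}=\theta$, which has length $2\pi\sqrt{2n}$. Put $\theta_j=\theta+\vartheta_j$. The constant and linear terms of $\Theta$ vanish, and

$$
\begin{aligned}
-\frac{2\Theta}K={}&\sum_{j=1}^n\Big[\alpha(\vartheta_{2j-1}-\vartheta_{2j})^2+\beta(\vartheta_{2j}-\vartheta_{2j+1})^2+\gamma(1-e^{2i\theta})\vartheta_{2j-1}^2+\gamma(1-e^{-2i\theta})\vartheta_{2j}^2\Big]\\
&+\frac\gamma n\Big[\sum_{j=1}^n\big(e^{i\theta}\vartheta_{2j-1}-e^{-i\theta}\vartheta_{2j}\big)\Big]^2+O(\vartheta^3).
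\end{aligned}
$$

A Fourier transform in $j$ splits the quadratic form into $2\times2$ blocks. The $k=0$ block has eigenvalue $0$ along the circle and eigenvalue $2$ across it. For $k=1,\dots,n-1$ the block has real trace and determinant

$$
|1-\gamma e^{2i\theta}|^2-|\alpha+\beta e^{2\pi ik/n}|^2=4\alpha\beta\Big(\sinh^2\omega+\sin^2\frac{\pi k}n\Big).
$$

The product of these determinants is $(\alpha\beta)^{n-1}(\sinh n\omega/\sinh\omega)^2$. The transverse eigenvalues have positive real part and are real or come in conjugate pairs, so the Gaussian integral takes the positive square root.

Rescale the transverse angles by $K^{-1/2}$. The bound (C.4) justifies dominated convergence, and

$$
R(n)\sim\frac{(2\pi K)^{n/2}}{(2\pi)^{2n}}\sqrt{2n}\,\Big(\frac{2\pi}K\Big)^{n-\frac12}\int_0^{2\pi}d\theta\,\frac{(\alpha\beta)^{(1-n)/2}}{\sqrt2}\,\frac{\sinh\omega}{\sinh n\omega}.
$$

This is (32) at integer $n$.

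### C.3 Real $n$ and the von Neumann Entropy

Let $Y_K=\sqrt{2\pi K\alpha\beta}\,Y$. Define $Y_\infty=e^{-(2j+1)\omega(\theta)}$, where $\theta$ is uniform and $j=0,1,\dots$ has conditional probability $(1-e^{-2\omega})e^{-2j\omega}$. If $\gamma=0$, take $Y_\infty$ uniform on $(0,1)$ instead. For all real $n>0$,

$$
\langle Y_\infty^{n-1}\rangle=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{\sinh\omega}{\sinh n\omega}.
$$

By (C.1) and Section C.2, all integer moments of $Y_K$ converge to those of $Y_\infty$. A bounded variable is determined by its moments, so $Y_K\to Y_\infty$ in distribution.

By (C.2), $\langle Y_K^{-1/2}\rangle$ is bounded. Hence $\ln Y_K$ is uniformly integrable, and so is $Y_K^{n-1}$ for each $n>\frac12$. This proves (32) for real $n>\frac12$ and gives

$$
\Delta S=\frac12\ln(2\pi K\alpha\beta)-\frac12+\int_0^{2\pi}\frac{d\theta}{2\pi}\,\omega\coth\omega+o(1).\tag{C.5}
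$$

To evaluate the integral, put $b=\tan\chi$ and write

$$
\omega\coth\omega=\int_0^1\frac{du}{1-u^2\tanh^2\omega}=\int_0^1du\,\frac{1+b^2\sin^2\theta}{1+(1-u^2)\,b^2\sin^2\theta}.
$$

The angular average of $(1+c\sin^2\theta)^{-1}$ is $(1+c)^{-1/2}$. With $\varrho(u)=\sqrt{1+b^2(1-u^2)}$, the integral in (C.5) is therefore

$$
\int_0^1du\,\frac{1-u^2/\varrho}{1-u^2}=\Big[\operatorname{artanh}u-\operatorname{artanh}\frac u\varrho+\frac1b\arcsin\frac{bu}{\sqrt{1+b^2}}\Big]_0^1=\frac12\ln(1+b^2)+\chi\cot\chi .
$$

Since $\alpha\beta(1+b^2)=\alpha\beta+\gamma=(1-\alpha)(1-\beta)$, Equation (33) follows.
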